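# A short proof of the Schatten class theorem for Hankel operators on weighted Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pau proved that the Hankel operators $H_f$ and $H_{\bar f}$ on a weighted Bergman space of the ball both belong to $S_p$, $0<p<\infty$, if and only if the local mean oscillation of $f$ is $p$-integrable for the invariant measure. We give a short self-contained proof. It rests on two operator factorizations in which $p$ does not appear. Both are derived from a single Schur test.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$ and $v$ its normalized volume measure. Fix $\alpha>-1$ and put
$$
\rho(z)=1-|z|^2,\qquad N=n+1+\alpha,\qquad d\lambda=\rho^{-n-1}dv,\qquad d\mu=c_\alpha\rho^\alpha dv=c_\alpha\rho^N d\lambda,
$$
where $\mu(\mathbb B)=1$. Unmarked norms and inner products of functions are those of $L^2=L^2(\mu)$. Let $P$ be the orthogonal projection onto the subspace $A^2$ of holomorphic functions. The normalized reproducing kernels of $A^2$ are
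$$k_a(z)=\rho(a)^{N/2}(1-\langle z,a\rangle)^{-N}.$$

For $f\in L^2$, the Hankel operator $H_fg=(I-P)(fg)$ is defined on the dense subspace $H^\infty$ of $A^2$. We write $\|H_f\|_{S_p}$ for the $\ell^p$ quasi-norm of the singular values of its extension $A^2\to L^2$. The value is $\infty$ if there is no compact extension.

Let $\beta$ be the Bergman distance and $D(z,r)=\{w:\beta(z,w)<r\}$. The local mean oscillation is
$$
MO_r(f)(z)=\min_{c\in\mathbb C}\Big(\frac1{\mu(D(z,r))}\int_{D(z,r)}|f-c|^2\,d\mu\Big)^{1/2}.
$$
The minimum is attained at the mean of $f$ over $D(z,r)$.

**Theorem 1** (Pau [10]). *Let $0<p<\infty$ and $r>0$. For every $f\in L^2$,*
$$
\|H_f\|_{S_p}^p+\|H_{\bar f}\|_{S_p}^p\asymp\int_{\mathbb B}MO_r(f)^p\,d\lambda ,
$$
*with constants depending only on $n,\alpha,r,p$. In particular, $H_f$ and $H_{\bar f}$ are both in $S_p$ if and only if $MO_r(f)\in L^p(\lambda)$ for some, equivalently every, $r>0$.*

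### Previous proofs

The theorem was conjectured, at least for $p\ge1$, by Zhu [15]. A criterion using a global mean oscillation was proved in three stages: by Zhu [15] for $p\ge2$, by Xia [13, 14] for $\max(1,2n/N)<p\le2$, and by Isralowitz [5] for $2n/N<p\le1$. Pau's proof uses these results for necessity when $p<2$, and reaches $p\le 2n/N$ by changing the weight. For sufficiency it uses generalized Berezin transforms and estimates along geodesic chains.

A second approach, due to Luecking [9], treats a single operator $H_f$ through the local distance from $f$ to holomorphic functions; see also Li and Luecking [6]. On the ball, Fang and Xia [2] characterized the membership of $|H_f|^s$, $0<s\le1$, in an arbitrary norm ideal. This covers every $S_p$. Hu and Virtanen [4] treated Fock spaces, and Galanopoulos [3] treated large Bergman spaces.

For $p<1$, the usual necessity argument in this approach goes back to [8]; see [3, §3], which draws on [2]. One splits a test matrix into its diagonal and off-diagonal parts and absorbs the $S_p$ quasi-norm of the latter. On Bergman spaces this calls for test functions whose decay improves as $p\to0$. Sufficiency is usually deduced from an existence theorem for $\bar\partial$ and the Schatten class criterion for Toeplitz operators.

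Recently Liu, Wang and Xia [7] compared the approximation numbers of Hankel operators with those of diagonal operators, on Fock spaces and on a class of planar Bergman spaces. Their upper bounds combine local Taylor approximation with previously established $\bar\partial$ estimates.

### What is new

The contribution of this paper is the proof. Fix $r>0$ and a maximal set $\Lambda\subset\mathbb B$ whose points have mutual distances at least $r/2$. For $a\in\Lambda$ put $D_a=D(a,r)$ and
$$
d_a=d_a(f)=\min_{h\text{ holomorphic on }D_a}\Big(\int_{D_a}|f-h|^2\,|k_a|^2d\mu\Big)^{1/2}.
$$
The minimizer, denoted $h_a$, is the orthogonal projection of $f$ onto the holomorphic functions in $L^2(D_a,|k_a|^2d\mu)$.

**Theorem 2.** *There are a constant $C$ and an operator $J\in\bigcap_{p>0}S_p$, depending only on $n,\alpha,r$, such that the following hold for all $f\in L^2$.*

1. *If $H_f$ is bounded, then $\{a\in\Lambda:d_a>0\}$ splits into at most $C$ sets $\Gamma$, for each of which*
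$$\operatorname{diag}(d_a)_{a\in\Gamma}=X\,H_f\,Y\quad\text{with }\|X\|,\|Y\|\le C.$$
2. *If $\sup_a d_a<\infty$, then*
$$H_f=X\Big(\bigoplus_{a\in\Lambda}d_aJ\Big)Y\quad\text{with }\|X\|,\|Y\|\le C.$$

Theorem 1 follows in a few lines (§5). Two steps account for the simplification.

* For necessity, we factor $d_a$ out of row $a$ of the test matrix and invert the remaining matrix in operator norm. No $S_p$ estimate of an error term is needed, and the ordinary kernels $k_a$ serve for every $p$.
* For sufficiency, we prove the required $\bar\partial$ inequality by differentiating a spherical mean.

Thus there are no cases in $p$, no changes of weight and no modified kernels. We quote no theorem on Hankel operators, Toeplitz operators, atomic decomposition, interpolation or the $\bar\partial$ equation.

Several ingredients are borrowed. The local residuals used as test vectors and the gluing of the $h_a$ come from Luecking's approach [9, 6]. Inverting an almost diagonal matrix is familiar from Bergman space interpolation [11]. The operator $J$ encodes the geometric convergence of Taylor series, which is also exploited in [7]. Inequalities like Lemma 4 are classical consequences of explicit solution formulas such as Charpentier's [1].

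## 2. Standard facts and a Schur test

In §§2–4, implicit constants depend only on $n,\alpha,r$. We use the following textbook facts about the ball [12, §§1.4, 2.2], [16, Chapter 1].

Let $\varphi_a$ be the involutive automorphism exchanging $0$ and $a$. Automorphisms preserve $\lambda$ and $\beta$, and those fixing $0$ are unitary. The matrix $\varphi_a'(0)$ is self-adjoint, with eigenvalues among $-\rho(a)$ and $-\rho(a)^{1/2}$. Moreover,
$$
|\varphi_a(z)|=\tanh\beta(a,z),\qquad \rho(\varphi_a(z))=\frac{\rho(a)\rho(z)}{|1-\langle z,a\rangle|^2}. \tag{1}
$$
It follows that
$$
|\langle k_a,k_z\rangle|=\rho(z)^{N/2}|k_a(z)|=(\cosh\beta(a,z))^{-N}\asymp e^{-N\beta(a,z)}, \tag{2}
$$
and that we have the change of variables
$$
\int\Phi\circ\varphi_a\,d\mu=\int\Phi\,|k_a|^2d\mu . \tag{3}
$$
If $\sigma$ is the normalized measure on the unit sphere $\mathbb S$, then [12, Proposition 1.4.10]
$$
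\int_{\mathbb S}|1-\langle \xi,z\rangle|^{-n}d\sigma(\xi)\lesssim\log\frac2{1-|z|}. \tag{4}
$$

The balls $D(a,r/2)$, $a\in\Lambda$, cover $\mathbb B$. The balls $D(a,r/4)$ are disjoint and have equal $\lambda$-measure. Comparing measures shows that any ball of radius $R$ contains at most $M(R)$ points of $\Lambda$, where the integer $M(R)$ depends only on $n,r,R$. Equivalently, the balls $D(a,R)$ have overlap at most $M(R)$.

**Lemma 3.** *Let $s>n$. The kernel*
$$\kappa_s(z,w)=(\cosh\beta(z,w))^{-s}(\tanh\beta(z,w))^{1-2n}$$
*defines a bounded operator on $L^2(\lambda)$, and the matrix $(e^{-s\beta(a,b)})_{a,b\in\Lambda}$ is bounded on $\ell^2(\Lambda)$. The bounds depend only on $n,r,s$.*

*Proof.* Substitute $w=\varphi_z(t\xi)$, with $0<t<1$ and $\xi\in\mathbb S$. By (1),
$$
\int\kappa_s(z,w)\rho(w)^{n/2}d\lambda(w)
=2n\,\rho(z)^{n/2}\int_0^1(1-t^2)^{\frac{s-n}2-1}\int_{\mathbb S}\frac{d\sigma(\xi)}{|1-\langle \xi,tz\rangle|^{n}}\,dt .
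$$
By (4), the double integral is bounded in $z$. Since $\kappa_s$ is positive and symmetric, Schur's test with the function $\rho^{n/2}$ gives the first claim.

On $D(a,r/4)\times D(b,r/4)$ we have $\kappa_s\ge e^{-sr/2}e^{-s\beta(a,b)}$. The second claim follows by applying the first to the functions $\sum_a|x_a|\chi_{D(a,r/4)}$, $x\in\ell^2(\Lambda)$. ∎

## 3. Necessity: proof of Theorem 2(1)

Let $R\ge2r$ be a constant to be chosen. Colour the points of $\{a\in\Lambda:d_a>0\}$ one at a time, giving different colours to points at distance less than $R$. This needs at most $M(R)$ colours. Let $\Gamma$ be one colour class.

The balls $D_a$, $a\in\Gamma$, are disjoint, so the functions
$$
e_a=d_a^{-1}(f-h_a)\,k_a\,\chi_{D_a},\qquad a\in\Gamma,
$$
are orthonormal in $L^2$. If $g$ is holomorphic and square integrable on $D_a$, then so is $g/k_a$. The definition of $h_a$ therefore gives
$$
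\int_{D_a}g\,\bar e_a\,d\mu=d_a^{-1}\int_{D_a}\frac g{k_a}\,\overline{(f-h_a)}\,|k_a|^2d\mu=0 .
$$
On $D_a$, the functions $H_fk_b$ and $(f-h_a)k_b$ differ by such a $g$. Hence, for $a,b\in\Gamma$,
$$
\langle H_fk_b,e_a\rangle=\int_{D_a}(f-h_a)k_b\,\bar e_a\,d\mu=d_aA_{ab},
\qquad A_{ab}:=\int_{D_a}\frac{k_b}{k_a}\,|e_a|^2d\mu . \tag{5}
$$

Thus $A_{ab}$ is an average of $k_b/k_a$ over $D_a$. In particular $A_{aa}=1$, and (2) gives $|A_{ab}|\lesssim e^{-N\beta(a,b)}$. Write $N=n+2\varepsilon$, where $\varepsilon=(1+\alpha)/2>0$. Then
$$
|A_{ab}|\lesssim e^{-\varepsilon R}\,e^{-(n+\varepsilon)\beta(a,b)}\qquad(a\ne b),
$$
with a constant independent of $R$. By Lemma 3, $\|A-I\|\lesssim e^{-\varepsilon R}$ on $\ell^2(\Gamma)$. Fix $R=R(n,\alpha,r)$ so large that $\|A-I\|\le\frac12$. Then $\|A^{-1}\|\le2$.

Define $W:\ell^2(\Gamma)\to L^2$ and $E:\ell^2(\Gamma)\to A^2$ by
$$Wx=\sum_a x_ae_a,\qquad Ex=\sum_a x_ak_a.$$
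The map $W$ is an isometry. Also $\|E\|\lesssim1$, because the Gram matrix of the $k_a$ is bounded by (2) and Lemma 3. Identity (5) shows that $d_a\le\|H_f\|$ and that $W^*H_fE=\operatorname{diag}(d_a)\,A$. Therefore
$$
\operatorname{diag}(d_a)_{a\in\Gamma}=W^*H_f\,EA^{-1}. \qquad ∎
$$

## 4. Sufficiency: proof of Theorem 2(2)

For $u\in L^2$ and $z\in\mathbb B$, put $U_zu=(u/k_z)\circ\varphi_z$. By (3), $U_z$ is an isometry of $L^2$, and
$$
U_zu(0)=\rho(z)^{N/2}u(z),\qquad \int U_zu\,d\mu=\langle u,k_z\rangle=\rho(z)^{N/2}Pu(z). \tag{6}
$$

For $u\in C^1(\mathbb B)$, let $\bar\partial u$ be the vector $(\partial u/\partial\bar z_j)_j$, and define its invariant length by
$$
\mathcal Du(z)=|\bar\partial(u\circ\varphi_z)(0)|=|\varphi_z'(0)^*\,\bar\partial u(z)| .
$$
We have
$$
\rho|\bar\partial u|\le\mathcal Du\le|\bar\partial u|,\qquad 
\mathcal D(u\circ\varphi_a)=(\mathcal Du)\circ\varphi_a,\qquad 
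\mathcal D(gu)=|g|\,\mathcal Du\ \text{ for holomorphic }g. \tag{7}
$$
The first property comes from the eigenvalues of $\varphi_z'(0)$. The second holds because $\varphi_{\varphi_a(z)}\circ\varphi_a\circ\varphi_z$ fixes $0$ and so is unitary. The third is the product rule.

**Lemma 4.** *If $u\in C^1(\mathbb B)\cap L^2$, then $\|u-Pu\|\lesssim\|\mathcal Du\|$.*

*Proof.* Let $m(t)=\int_{\mathbb S}u(t\xi)\,d\sigma(\xi)$. For $0<t<1$,
$$
m'(t)=\int_{\mathbb S}\sum_j\xi_j\,\partial_ju(t\xi)\,d\sigma+\int_{\mathbb S}\sum_j\bar\xi_j\,\bar\partial_ju(t\xi)\,d\sigma .
$$
The two integrals are equal, as one sees by differentiating the constant function $\theta\mapsto\int_{\mathbb S}u(te^{i\theta}\xi)\,d\sigma$ at $\theta=0$. Hence $|m'(t)|\le2\int_{\mathbb S}|\bar\partial u(t\xi)|\,d\sigma$.

The measure $\mu$ is a radial probability measure with $\mu\{|w|>t\}\lesssim(1-t^2)^{\alpha+1}$. Using Fubini's theorem, polar coordinates and (7), we get
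$$
\begin{aligned}
\Big|u(0)-\int u\,d\mu\Big|
&\le\int|m(0)-m(|w|)|\,d\mu(w)
\le\int_0^1|m'(t)|\,\mu\{|w|>t\}\,dt\\
&\lesssim\int\rho(w)|\bar\partial u(w)|\,|w|^{1-2n}d\mu(w)
\le\int\mathcal Du(w)\,|w|^{1-2n}d\mu(w).
\end{aligned}
$$
Apply this to $U_zu$ in place of $u$. By (6), (7), (3) and (2),
$$
\begin{aligned}
\rho(z)^{N/2}|u(z)-Pu(z)|
&\lesssim\int\mathcal Du\;|k_z|\,|\varphi_z|^{1-2n}d\mu\\
&=c_\alpha\int\kappa_N(z,w)\,\rho(w)^{N/2}\mathcal Du(w)\,d\lambda(w).
\end{aligned}
$$
Take $L^2(\lambda)$ norms and use Lemma 3 with $s=N>n$. ∎

Now assume $\sup_ad_a<\infty$. For $g\in H^\infty$ put
$$
Q(g)=\sum_{a\in\Lambda}\int_{D_a}|f-h_a|^2|g|^2d\mu .
$$

**Step 1: an upper bound for $Q$.** For $j=2,3$, let $\mathcal A_j$ be the space of holomorphic functions in $L^2(D(0,jr),v)$. Let $J:\mathcal A_3\to\mathcal A_2$ be restriction. The monomials $z^\gamma$ form an orthogonal basis of both spaces. By scaling, the singular values of $J$ are
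$$q^{|\gamma|+n},\qquad\gamma\in\mathbb N_0^n,\qquad q=\frac{\tanh 2r}{\tanh 3r}<1.$$
So $J\in S_p$ for every $p>0$.

Define $Y:A^2\to\bigoplus_{a\in\Lambda}\mathcal A_3$ by $Yg=(U_ag|_{D(0,3r)})_a$. By (3) and bounded overlap,
$$
\|Yg\|^2\asymp\sum_a\int_{D(a,3r)}|g|^2d\mu\lesssim\|g\|^2 .
$$
Thus $T=(\bigoplus_ad_aJ)\,Y$ is bounded. The sub-mean value inequality gives
$$\sup_{D_a}|g/k_a|=\sup_{D(0,r)}|U_ag|\lesssim\|U_ag\|_{\mathcal A_2}.$$
Consequently
$$
Q(g)\le\sum_ad_a^2\,\sup_{D_a}|g/k_a|^2\lesssim\|Tg\|^2<\infty . \tag{8}
$$

**Step 2: $Q$ controls $H_f$.** Choose $\eta\in C_c^\infty(D(0,r))$ with $0\le\eta\le1$ and $\eta=1$ on $D(0,r/2)$. Set
$$
\psi_a=\frac{\eta\circ\varphi_a}{\sum_{b\in\Lambda}\eta\circ\varphi_b},\qquad F=\sum_{a\in\Lambda}\psi_ah_a\in C^\infty(\mathbb B).
$$
The denominator is at least $1$ and has a bounded number of nonzero terms near each point. By (7), $\mathcal D(\eta\circ\varphi_b)\le\sup|\bar\partial\eta|$. The quotient rule then gives $\mathcal D\psi_a\lesssim\chi_{D_a}$.

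Since $\sum_a\psi_a=1$ and $\sum_a\bar\partial\psi_a=0$, we have pointwise
$$
F-f=\sum_a(h_a-f)\psi_a,\qquad \bar\partial F=\sum_a(h_a-f)\,\bar\partial\psi_a .
$$
By bounded overlap, $|f-F|^2+(\mathcal DF)^2\lesssim\sum_a\chi_{D_a}|f-h_a|^2$. Multiplying by $|g|^2$ and integrating gives
$$
\|(f-F)g\|^2+\|\mathcal D(Fg)\|^2\lesssim Q(g).
$$
In particular $Fg\in L^2$. Lemma 4 and (8) now yield
$$
\|H_fg\|\le\|(f-F)g\|+\|(I-P)(Fg)\|\lesssim Q(g)^{1/2}\lesssim\|Tg\| .
$$
So $X:Tg\mapsto H_fg$ is well defined on $T(H^\infty)$ and has norm $\lesssim1$. Extend it by continuity to the closure, and by zero on the orthogonal complement. Then $XT=X(\bigoplus_ad_aJ)Y$ is the bounded extension of $H_f$. ∎

## 5. Proof of Theorem 1

Constants may now depend on $p$ as well. The inequality $\|XSY\|_{S_p}\le\|X\|\,\|S\|_{S_p}\|Y\|$ holds for every $p>0$. Also $\|\bigoplus_ad_aJ\|_{S_p}^p=\|J\|_{S_p}^p\sum_ad_a^p$. Theorem 2 therefore gives
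$$
\|H_f\|_{S_p}^p\asymp\sum_{a\in\Lambda}d_a(f)^p , \tag{9}
$$
where either side is finite exactly when the other is. This recovers the known criterion for a single Hankel operator (compare [9, 6, 2]). It remains to restate it for the pair $f,\bar f$.

By (1), $\rho\asymp\rho(z)$ on $D(z,r)$. Together with (2), this shows that
$$
\frac{d\mu}{\mu(D(z,r))}\asymp d\lambda\asymp|k_z|^2d\mu\qquad\text{on }D(z,r). \tag{10}
$$

**From $d_a$ to mean oscillation.** In $L^2(D(0,r),\mu)$, with norm $\|\cdot\|_0$, let $\mathcal H$ be the closed subspace of holomorphic functions vanishing at $0$. By the mean value property, the subspaces $\mathbb C$, $\mathcal H$ and $\{\bar h:h\in\mathcal H\}$ are mutually orthogonal. Write
$$f\circ\varphi_a=c+g_1+\bar g_2+u,$$
with $c\in\mathbb C$, $g_1,g_2\in\mathcal H$, and $u$ orthogonal to all three subspaces. By (3) and (10),
$$
d_a(f)^2=\|g_2\|_0^2+\|u\|_0^2,\qquad d_a(\bar f)^2=\|g_1\|_0^2+\|u\|_0^2,
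$$
$$
MO_r(f)(a)^2\asymp\|g_1\|_0^2+\|g_2\|_0^2+\|u\|_0^2 .
$$
Thus $MO_r(f)(a)\asymp d_a(f)+d_a(\bar f)$, and (9) gives
$$
\|H_f\|_{S_p}^p+\|H_{\bar f}\|_{S_p}^p\asymp\sum_{a\in\Lambda}MO_r(f)(a)^p . \tag{11}
$$

**From the sum to the integral.** By (10), for each fixed radius $t$ we have
$$MO_t(f)(z)\asymp\min_c\|f-c\|_{L^2(D(z,t),\lambda)},$$
and the right side increases with the ball. If $z\in D(a,r/2)$, then $D(z,r/2)\subset D_a\subset D(z,2r)$. Hence
$$
MO_{r/2}(f)(z)\lesssim MO_r(f)(a)\lesssim MO_{2r}(f)(z).
$$
Raise this to the power $p$, integrate over $D(a,r/2)$ against $\lambda$, and sum over $a$. These balls have equal measure and cover $\mathbb B$ with bounded overlap. So (11) gives
$$
\int MO_{r/2}(f)^p\,d\lambda\ \lesssim\ \|H_f\|_{S_p}^p+\|H_{\bar f}\|_{S_p}^p\ \lesssim\ \int MO_{2r}(f)^p\,d\lambda .
$$
This holds for every $r>0$, and the middle term does not depend on $r$. Replacing $r$ by $2r$ in the left inequality and by $r/2$ in the right one proves Theorem 1. ∎
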